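\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\vdim}{vdim}

\begin{document}

\title[Unexpectedness by division]{Unexpectedness by division: a short proof that AV sequences are $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The AV sequences of a subscheme $X\subset\PP^n$ record how far a general fat point is from imposing independent conditions on the hypersurfaces through $X$. Favacchio, Guardo, Harbourne and Migliore proved that each of them is, after a shift, the Hilbert function of an algebra built from the lexicographic generic initial ideal of $X$. We prove this by computing the rank of one linear map, division by a power of a variable, in two ways. The same map shows that an AV sequence is the Hilbert function of a single module, defined without any degeneration. This shortens the proof of their unimodality theorem for arithmetically Cohen--Macaulay curves in $\PP^3$, and leads to a proof of their symmetry conjecture for the smooth ones.
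\end{abstract}

\maketitle

\section{Introduction}

A point of multiplicity $m$ imposes $\binom{m+n-1}{n}$ independent conditions on the hypersurfaces of degree $t\ge m$ in $\PP^n$. On the hypersurfaces containing a given subscheme $X$ it may impose fewer, even when the point is general. For instance, the nine points of $\PP^2$ given by the root system $B_3$ lie on only six independent quartics, and yet one of these has a triple point at a general point \cite{DIV}. This example led to the theory of unexpected curves \cite{CHMN} and hypersurfaces \cite{HMNT}.

Favacchio, Guardo, Harbourne and Migliore \cite{FGHM} fixed the difference $j=t-m$ and arranged the numbers of missing conditions into a sequence $AV_{X,j}(m)$. Their main structural result \cite[Theorem 3.4]{FGHM} is that this sequence, shifted by one, is the Hilbert function of $R/(\gin(I_X):x_0^{j+1})$, where $R$ is the coordinate ring of $\PP^n$. In particular it obeys Macaulay's growth bounds. The theorem underlies their criteria for the absence of unexpected hypersurfaces and their study of arithmetically Cohen--Macaulay (ACM) curves. It is also discussed in the survey \cite{HMN}. The only earlier proof we know is the original one, which follows the ideals $I_X\cap I_P^m$ and $I_X+I_P^m$ through the passage to the generic initial ideal.

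Our starting point is that a form of degree $m+j$ has multiplicity at least $m$ at $(1,0,\dots,0)$ exactly when its quotient on division by $x_0^{j+1}$ is zero. So one linear map, independent of $m$, expresses all the conditions in question. Its kernel gives the actual dimension, and the leading monomials of its image give the colon ideal.

Section \ref{s.background} contains only definitions and conventions. In Section \ref{s.division} we prove the theorem, for every subscheme and over every infinite field (Theorem \ref{t.main}). The proof needs only linear algebra and the definition of the generic initial ideal. Remark \ref{r.compare} compares it with \cite{FGHM} and with Green's partial elimination ideals \cite{Gr}.

Section \ref{s.curves} is an application and plays no part in the proof of Theorem \ref{t.main}. There we use the cokernel of the division map to reprove the unimodality theorem \cite[Theorem 4.4]{FGHM} for irreducible ACM curves in $\PP^3$. We also prove \cite[Conjecture 4.1]{FGHM}, which says that for a smooth ACM curve on no quadric, $AV_{X,1}$ is a shifted SI-sequence whose last non-zero term is $AV_{X,1}(\deg X-5)$. We are not aware of an earlier proof of this conjecture.

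\section{Background}\label{s.background}

Let $K$ be an infinite field and $R=K[x_0,\dots,x_n]$. We write $I_X$ for the saturated ideal of a closed subscheme $X\subseteq\PP^n$, and $h_N(d)=\dim[N]_d$ for the Hilbert function of a graded module $N$.

\begin{definition}[\cite{FGHM}]
Let $P\in\PP^n$ be a general point. For $t\ge m\ge1$ the \emph{actual} and \emph{virtual} dimensions are
\[
\adim(X,t,m)=\dim[I_X\cap I_P^m]_t,\qquad
\vdim(X,t,m)=\dim[I_X]_t-\binom{m+n-1}{n}.
\]
Note that the binomial coefficient equals $\dim[R]_{m-1}$. For $j\ge0$ and $m\ge 1$ put
\[
AV_{X,j}(m)=\adim(X,m+j,m)-\vdim(X,m+j,m).
\]
When $\adim(X,m+j,m)$ and $AV_{X,j}(m)$ are both positive, $X$ is said to admit an \emph{unexpected hypersurface} of degree $m+j$ for multiplicity $m$.
\end{definition}

An \emph{$O$-sequence} is the Hilbert function of the quotient of a standard graded polynomial ring by a homogeneous ideal; Macaulay's equivalent numerical description is in \cite[Theorem 4.2.10]{BH}. We allow the unit ideal, and hence the zero sequence. This convention is implicit in \cite{FGHM}, since $AV_{X,j}$ can vanish identically.

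\begin{notation}
Monomials are ordered lexicographically, with $x_0>\dots>x_n$. The leading monomial of a non-zero form $F$ is $\init(F)$. For a homogeneous ideal $I$, the leading monomials of the forms in $I$ span an ideal $\init(I)$. For $g\in GL_{n+1}(K)$ let $I^g=\{F(gx):F\in I\}$. The \emph{generic initial ideal} $\gin(I)$ is the constant value of $\init(I^g)$ for $g$ in a suitable non-empty open set $U\subseteq GL_{n+1}(K)$ \cite[Section 15.9]{E}.
\end{notation}

\begin{remark}\label{r.general}
If $P$ is the point given by the first column of $g$, then $(I_P)^g=(x_1,\dots,x_n)$. The points arising in this way from $g\in U$ form a non-empty open subset of $\PP^n$, because for each choice of the other columns, membership in $U$ is an open condition on the first. So for a general point $P$ there are coordinates in which $P=(1,0,\dots,0)$ and $\init(I)=\gin(I)$.
\end{remark}

\section{Division and unexpectedness}\label{s.division}

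Fix $j\ge0$. For $F\in R$, let $\delta(F)$ be the quotient of $F$ on division by $x_0^{j+1}$:
\[
F=x_0^{j+1}\,\delta(F)+(\text{terms of degree at most $j$ in $x_0$}).
\]
The map $\delta$ is $K$-linear and lowers degrees by $j+1$.

\begin{theorem}[{\cite[Theorem 3.4]{FGHM}}]\label{t.main}
Let $X\subseteq\PP^n$ be a closed subscheme, let $j\ge0$, and let $J=\gin(I_X):x_0^{j+1}$. Then
\[
AV_{X,j}(d+1)=h_{R/J}(d)\qquad\text{for all } d\ge0.
\]
In particular, $AV_{X,j}$ shifted one step to the left is an $O$-sequence.
\end{theorem}

\begin{proof}
Write $I=I_X$ and $t=d+j+1$, and take coordinates as in Remark \ref{r.general}. We compute the rank $r$ of $\delta\colon[I]_t\to[R]_d$ in two ways.

A monomial of degree $t$ lies in $I_P^{d+1}=(x_1,\dots,x_n)^{d+1}$ exactly when its degree in $x_0$ is at most $j$. So the kernel is $[I\cap I_P^{d+1}]_t$, and
\begin{equation}\label{e.corank}
AV_{X,j}(d+1)=\big(\dim[I]_t-r\big)-\big(\dim[I]_t-\dim[R]_d\big)=\dim[R]_d-r.
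\end{equation}

By Gaussian elimination, $r$ is the number of leading monomials of non-zero elements of the image. The terms of a form $F$ that are divisible by $x_0^{j+1}$ precede all its other terms. Hence $\delta(F)$ has leading monomial $u$ if and only if $F$ has leading monomial $x_0^{j+1}u$. So $r$ counts the monomials $u$ of degree $d$ with $x_0^{j+1}u\in\init(I)$, that is, $r=\dim[J]_d$.
\end{proof}

\begin{remark}\label{r.compare}
The proof in \cite{FGHM} has three stages. An exact sequence expresses $AV_{X,j}(m)$ through $I_X+I_P^m$ (Lemma 2.11 there). Next, taking initial ideals is shown to commute with intersecting with $I_P^m$, which allows $I_X$ to be replaced by $\gin(I_X)$ (Lemma 3.1 there). Finally, $R$ and $\gin(I_X)+I_P^m$ are split into direct sums in each degree, and the colon ideal is extracted by comparing quotients. Here the rank--nullity formula and one count of leading monomials replace these stages, and no initial ideal other than that of $I_X$ is formed.

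Both proofs use the fact that the lexicographic order compares powers of $x_0$ first. That fact is also the basis of Green's partial elimination ideals (\cite[Section 6]{Gr}, \cite[Lemma 3.2]{CoS}). These record the top coefficient of a form with respect to $x_0$, whereas $\delta$ records all the coefficients beyond that of $x_0^j$.
\end{remark}

The map $\delta$ is not $R$-linear, but it is linear over $S=K[x_1,\dots,x_n]$. This gives a second description of the AV sequence, in which no monomial order appears.

\begin{corollary}\label{c.module}
Take any coordinates in which the general point is $P=(1,0,\dots,0)$. Define graded $S$-modules
\[
W=S\oplus Sx_0\oplus\dots\oplus Sx_0^j,\qquad M=R/(I_X+W).
\]
Then $[M]_t=0$ for $t\le j$, and for $m\ge1$ we have
\[
\adim(X,m+j,m)=\dim[I_X\cap W]_{m+j},\qquad AV_{X,j}(m)=\dim[M]_{m+j}.
\]
\end{corollary}

\begin{proof}
The map $\delta\colon R\to R$ is onto with kernel $W$, so it identifies $[M]_t$ with $[R]_{t-j-1}/\delta([I_X]_t)$. Now apply the description of the kernel in the preceding proof and \eqref{e.corank}. These used nothing about the coordinates except that $P=(1,0,\dots,0)$.
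\end{proof}

In each single degree this agrees with \cite[Lemma 2.11]{FGHM}, and $I_X\cap W$ is the module of Green recalled in \cite[Remark 3.2]{FGHM}. What we use below is that one module $M$ serves for all $m$.

\section{On the sequence $AV_{X,1}$ of an ACM space curve}\label{s.curves}

From now on $K$ is algebraically closed of characteristic zero. An $O$-sequence is \emph{differentiable} if its first difference is again an $O$-sequence. An \emph{SI-sequence} is a non-zero, finite, symmetric $O$-sequence whose first half is differentiable. We need three known facts.

\begin{itemize}
\item[(i)] A general plane section of a non-degenerate integral curve in $\PP^3$ is a reduced set of points with no three collinear \cite[Chapter III, \S1]{ACGH}.
\item[(ii)] A finite set of points in $\PP^2$ with no three collinear admits no unexpected curve of degree $m+1$ for multiplicity $m$, for any $m$ \cite[Corollary 6.8]{CHMN}.
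\item[(iii)] For a smooth, irreducible, non-degenerate curve in $\PP^3$, a general point of $\PP^3$ lies on no tangent line and on no line meeting the curve in three or more points \cite[proof of Theorem IV.3.10]{Ha}.
\end{itemize}

Parts (a) and (b) of the next result are \cite[Theorem 4.4]{FGHM}. The idea of applying (ii) to a plane section comes from there. Applying Theorem \ref{t.main} to that section as well makes the cohomology diagram and the binomial expansions of \cite{FGHM} unnecessary. Part (c) is \cite[Conjecture 4.1]{FGHM}. The bundle in its proof comes from the generic projection method for bounding regularity; see \cite{La}.

\begin{theorem}\label{t.curves}
Let $X\subset\PP^3$ be a reduced, irreducible ACM curve of degree $e$.
\begin{itemize}
\item[(a)] If $[I_X]_2\ne0$, then $AV_{X,j}=0$ for all $j\ge1$.
\item[(b)] If $[I_X]_2=0$, then $AV_{X,1}$ is non-zero and unimodal, and its increasing part, shifted by one, is a differentiable $O$-sequence.
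\item[(c)] If $[I_X]_2=0$ and $X$ is smooth, then $AV_{X,1}$ is an SI-sequence shifted by one, and its last non-zero term is $AV_{X,1}(e-5)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A fixed quadric through $X$ misses the general point $P$. In the coordinates of Remark \ref{r.general} its leading monomial is therefore $x_0^2$, so $J=R$ in Theorem \ref{t.main}.

\smallskip
(b) Choose a general plane $H$ and then a general point $P\in H$. Thus $P$ is general both for $X\subset\PP^3$ and for $Z=X\cap H\subset H$. Take coordinates with $P=(1,0,0,0)$ and $H=\{x_3=0\}$. Let $W$ and $M$ be as in Corollary \ref{c.module} with $j=1$, and put $a_d=\dim[M]_{d+2}$ for $d\in\ZZ$. Then $a_d=0$ for $d<0$ and $a_d=AV_{X,1}(d+1)$ for $d\ge0$. Since $[I_X]_2=0$, we have $a_0=1$.

Let a bar denote reduction modulo $x_3$. As $X$ is ACM, $\overline{I_X}$ is the saturated ideal $I_Z$ of $Z$ in $H$. So $M/x_3M=\overline R/(I_Z+\overline W)$ is the module that Corollary \ref{c.module} attaches to $Z$. By Theorem \ref{t.main},
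\[
c_d:=\dim[M/x_3M]_{d+2}=AV_{Z,1}(d+1),\qquad d\ge0,
\]
is an $O$-sequence.

Consider multiplication by $x_3$ from $[M]_{d+1}$ to $[M]_{d+2}$. If $c_d=0$, it is surjective. If $c_d>0$, then $[I_Z\cap\overline W]_{d+2}=0$ by (i) and (ii), and we claim that it is injective. Suppose that $x_3F-w\in I_X$ with $F\in[R]_{d+1}$ and $w\in[W]_{d+2}$. Then $\overline w\in[I_Z\cap\overline W]_{d+2}=0$, so $w=x_3w'$ with $w'\in W$. Since $I_X$ is prime and does not contain $x_3$, we get $F-w'\in I_X$, proving the claim. In both cases,
\begin{equation}\label{e.difference}
c_d=\max\{a_d-a_{d-1},\,0\}.
\end{equation}
An $O$-sequence that reaches zero stays zero. Hence $(a_d)$ increases strictly, with first difference $(c_d)$, as long as $c_d>0$, and never increases afterwards.

\smallskip
(c) Keep this notation, and let $\pi\colon X\to\PP^2=\operatorname{Proj}S$ be the projection from $P$, a finite morphism. The forms $1$ and $x_0$ define a map $\cO_{\PP^2}\oplus\cO_{\PP^2}(-1)\to\pi_*\cO_X$. By (iii), the fiber of $\pi$ over a point with $x_i\neq0$ is a subscheme of length at most two of an affine line with coordinate $x_0/x_i$. Its coordinate ring is spanned by $1$ and $x_0/x_i$, so the map is surjective by Nakayama's lemma. We obtain an exact sequence
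\[
0\to\cE\to\cO_{\PP^2}\oplus\cO_{\PP^2}(-1)\to\pi_*\cO_X\to0.
\]
The sheaf $\pi_*\cO_X$ has depth one at each closed point of its support, so $\cE$ is locally free of rank two by the Auslander--Buchsbaum formula. Since $\pi_*\cO_X$ has the Hilbert polynomial of $X$, its first Chern class is $e$. Thus $\det\cE\cong\cO_{\PP^2}(-e-1)$ and $\cE^\vee\cong\cE(e+1)$.

Because $X$ is ACM, $H^0(\cO_X(t))=[R/I_X]_t$ for all $t\in\ZZ$. Line bundles on $\PP^2$ have no first cohomology, so
\[
H^1(\cE(t))\cong\operatorname{coker}\big([W]_t\to[R/I_X]_t\big)=[M]_t.
\]
Serre duality now gives, for all $d\in\ZZ$,
\[
a_d=h^1(\cE(d+2))=h^1(\cE^\vee(-d-5))=h^1(\cE(e-4-d))=a_{e-6-d}.
\]
So the sequence is finite and symmetric, and its last non-zero term is $a_{e-6}=AV_{X,1}(e-5)=1$. It is an $O$-sequence by Theorem \ref{t.main}. Being symmetric and unimodal, it is non-decreasing on its first half. By \eqref{e.difference}, the first difference of that half is an initial segment of the $O$-sequence $(c_d)$, and hence is an $O$-sequence.
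\end{proof}

\begin{thebibliography}{CHMN}

\bibitem[ACGH]{ACGH}
E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem[BH]{BH}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem[CoS]{CoS}
A. Conca and J. Sidman, \emph{Generic initial ideals of points and curves}, J. Symbolic Comput. 40 (2005), 1023--1038.

\bibitem[CHMN]{CHMN}
D. Cook II, B. Harbourne, J. Migliore and U. Nagel, \emph{Line arrangements and configurations of points with an unexpected geometric property}, Compositio Math. 154 (2018), 2150--2194.

\bibitem[DIV]{DIV}
R. Di Gennaro, G. Ilardi and J. Vall\`es, \emph{Singular hypersurfaces characterizing the Lefschetz properties}, J. London Math. Soc. (2) 89 (2014), 194--212.

\bibitem[E]{E}
D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

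\bibitem[FGHM]{FGHM}
G. Favacchio, E. Guardo, B. Harbourne and J. Migliore, \emph{Expecting the unexpected: quantifying the persistence of unexpected hypersurfaces}, arXiv:2001.10366. Statement numbers refer to the version of January 2020.

\bibitem[Gr]{Gr}
M. Green, \emph{Generic initial ideals}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem[HMN]{HMN}
B. Harbourne, J. Migliore and U. Nagel, \emph{Unexpected hypersurfaces and their consequences: a survey}, arXiv:2303.13317.

\bibitem[HMNT]{HMNT}
B. Harbourne, J. Migliore, U. Nagel and Z. Teitler, \emph{Unexpected hypersurfaces and where to find them}, arXiv:1805.10626.

\bibitem[Ha]{Ha}
R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[La]{La}
R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. 55 (1987), 423--429.

\end{thebibliography}

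\end{document}
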